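\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage{booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eu}{\mathrm e}

\title{On the most frequent element of a union-closed family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05D05; Secondary 94A17}
\keywords{Union-closed families, Frankl's conjecture, entropy, compression}

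\begin{document}
\begin{abstract}
Let $\F$ be a finite family of finite sets which is closed under union and has a nonempty member. Frankl conjectured that some element belongs to at least half of the members of $\F$. Gilmer's entropy method gives the proportion $(3-\sqrt5)/2=0.38196\ldots$, and a series of refinements has raised this to $0.38288\ldots$.

We prove that some element belongs to more than $0.395\,|\F|$ members. The proof takes the union of two independent members and follows its entropy through Reimer's compression of one of them. Its numerical part consists of three short tables.
\end{abstract}
\maketitle

\section{Introduction}

Let $\F$ be a finite family of subsets of $[n]=\{1,\ldots,n\}$. It is \emph{union-closed} if it contains the union of any two of its members. The \emph{frequency} of a point is the proportion of members containing it.

Much of the extremal theory of these families asks how many sets the closure condition forces. For families generated by a prescribed number of sets of one size, this is the subject of a recent paper of Jafari \cite{Jafari}. One of his tools identifies each generator by a small certificate and then counts the possible certificates. We shall apply certificates of another kind to the central question of the subject, whose history is surveyed in \cite{BruhnSchaudt}.

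\begin{conjecture}[Frankl]
Every union-closed family with a nonempty member has a point of frequency at least $1/2$.
\end{conjecture}

Gilmer \cite{Gilmer} obtained the first constant bound, $0.01$. He showed that if $A$ and $B$ are independent uniform members and all frequencies are small, then $A\cup B$ has greater entropy than $A$. This is impossible when $A\cup B$ lies in the family. Alweiss, Huang, and Sellke \cite{AHS}, Chase and Lovett \cite{ChaseLovett}, Sawin \cite{Sawin}, and Pebody \cite{Pebody} sharpened the constant to $(3-\sqrt5)/2$. Chase and Lovett also proved that this value is optimal for families containing almost all, rather than all, of their pairwise unions.

Later improvements have used dependent samples, as proposed by Sawin. Yu \cite{Yu} and Cambie \cite{Cambie} obtained about $0.38234$, and Liu \cite{Liu} about $0.38271$ under numerically supported hypotheses. The best earlier bound is $0.38288525\ldots$, proved with computer assistance by Jiang \cite{Jiang} and by Costa and Sadhu \cite{CostaSadhu}. Both papers show that the inequalities they use cannot reach $0.38288526$.

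\subsection{The frequency bound}

We do not settle the conjecture. Our result is the following.

\begin{theorem}\label{thm:main}
Every union-closed family with a nonempty member has a point of frequency greater than $0.395$.
\end{theorem}

The gain over $(3-\sqrt5)/2$ is about fourteen times that of the previous bound. We return to independent samples and, like Gilmer, derive the contradiction $H(A\cup B)>H(A)$. In view of the example of Chase and Lovett, the proof of this inequality must itself use exact closure under unions.

It does so through Reimer's proof of the average set size theorem \cite{Reimer}. His compression attaches to each member $A$ a set of points outside $A$, which we call its keys, and $A$ is the largest member avoiding them. Thus $A$ can be recovered from $A\cup B$ and the keys covered by $B$. Section~\ref{sec:keys} turns this into an upper bound for $H(A\mid A\cup B)$.

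\subsection{Two kinds of points}

The cost of naming a key is too high at a point which is seldom a key. We therefore delete, one at a time, the points which are nearly determined by the remaining ones. At each deletion we reveal whether the point is a key of $A$. What is left of $A$ is again uniform on a union-closed family. Section~\ref{sec:deletion} shows that the deletion removes enough entropy from the union to pay for the entropy removed from the two samples. Nothing is ever revealed about $B$, and we weight the entropies of $A$ and $B$ unequally.

At each surviving point the conditional entropy is bounded away from zero. There we average the bound given by the keys with Gilmer's chain-rule bound. Section~\ref{sec:remaining} carries this out, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Two inequalities in real variables are verified in Appendix~\ref{app}.

\section{Keys and disjoint intervals}\label{sec:keys}

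We first fix notation, then construct the keys, and finally use them to recover a member from a union.

Logarithms have base two, and $\ln$ is the natural logarithm. We write $H$ for Shannon entropy and $h(x)=-x\log x-(1-x)\log(1-x)$. For $s,t\ge0$, put
\begin{equation}\label{eq:psi}
 \psi(s,t)=(s+t)\,h\Bigl(\frac{s}{s+t}\Bigr)
 =\inf_{0<\tau<1}\Bigl(s\log\frac1\tau+t\log\frac1{1-\tau}\Bigr),
 \qquad g(t)=\psi(1,t),
\end{equation}
with $\psi(0,0)=0$. The second formula shows that $\psi$ is symmetric, nondecreasing, homogeneous of degree one, concave, and superadditive. Concavity and $\psi(s,0)=0$ also give
\begin{equation}\label{eq:subadd}
 \psi(s,t+t')\le\psi(s,t)+\psi(s,t').
\end{equation}

Throughout, $A$ and $B$ are independent uniform members of a union-closed family $\F$ on $[n]$, and $C=A\cup B$. For a set $S$, let $S_j$ be the indicator of $j\in S$, and write $S_{\le j}=S\cap[j]$ and $S_{<j}=S\cap[j-1]$. Put
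\[
 p_j=\PP(j\in A),\qquad q_j=1-p_j,\qquad e_j=H(A_j\mid A_{<j}).
\]

\subsection{The compression}

\begin{definition}\label{def:keys}
Start with $\G_n=\F$. Given a family $\G_j$ on $[j]$ containing $A_{\le j}$, let
\[
 \G_j^0=\{S\in\G_j:j\notin S\},\qquad
 \G_j^1=\{S\setminus\{j\}:j\in S\in\G_j\}.
\]
Call $j$ a \emph{key} of $A$ if $j\notin A$ and $A_{\le j}\cup\{j\}\in\G_j$. Let $K_j$ be the indicator of this event, and put
\[
 \G_{j-1}=\begin{cases}\G_j^0\cap\G_j^1,&K_j=1,\\ \G_j^0\cup\G_j^1,&K_j=0.\end{cases}
\]
Thus $\G_j$ is determined by the sequence $\alpha_j=(K_{j+1},\ldots,K_n)$.
\end{definition}

The keys are the points added to $A$ by up-compression in the directions $n,\ldots,1$. The same recursion underlies order shattering \cite{ARS}. Part (ii) of the next lemma is a form of Reimer's lemma on disjoint intervals \cite{Reimer}; we include its proof.

\begin{lemma}\label{lem:keys}
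The following hold for every $j$.
\begin{enumerate}
\item[(i)] Given $\alpha_j$, the set $A_{\le j}$ is uniform on $\G_j$. For $j\ge1$,
\[
 H(A_{\le j}\mid\alpha_j)=H(K_j\mid\alpha_j)+H(A_{<j}\mid\alpha_{j-1}).
\]
\item[(ii)] Every member of $\G_j$ containing no key of $A$ is a subset of $A_{\le j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $\alpha_j$, the map $A_{\le j}\mapsto(K_j,A_{<j})$ is a bijection from $\G_j$ to
\[
 \bigl(\{0\}\times(\G_j^0\cup\G_j^1)\bigr)\cup\bigl(\{1\}\times(\G_j^0\cap\G_j^1)\bigr).
\]
Downward induction gives (i).

If $\G_j$ is union-closed, so are $\G_j^0\cup\G_j^1$ and $\G_j^0\cap\G_j^1$. Hence all the families $\G_j$ are union-closed. We prove (ii) by upward induction, the case $j=0$ being trivial. Let $S\in\G_j$ contain no key.

If $K_j=1$, then $j\notin S$, and both $S\cup A_{<j}$ and $S\cup A_{<j}\cup\{j\}$ belong to $\G_j$. So $S\cup A_{<j}$ is a member of $\G_{j-1}$ containing no key, and induction gives $S\subseteq A_{<j}$. If $K_j=0$, then $S\setminus\{j\}\in\G_{j-1}$, so $S\setminus\{j\}\subseteq A_{<j}$. Were $j$ in $S$ but not in $A$, the union $S\cup A_{\le j}=A_{\le j}\cup\{j\}$ would make $j$ a key. Thus $S\subseteq A_{\le j}$.
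\end{proof}

Given $\alpha_j$, say that $A_{<j}$ is \emph{free} if it lies in $\G_j^0\cap\G_j^1$, and that it \emph{excludes} $j$ if it lies in $\G_j^0\setminus\G_j^1$. By part (i), when $A_{<j}$ is free, $A_j$ is conditionally a fair bit and $K_j=1-A_j$. Otherwise $A_j$ is determined and $K_j=0$.

\subsection{Recovering a member from a union}

Fix $r\le n$. For $j\le r$, define
\begin{equation}\label{eq:xm}
 x_j=\PP(j\notin A\mid A_{<j},\alpha_r),\qquad m_j=\E\min\{x_j,1-x_j\}.
\end{equation}
The next proof measures disjoint intervals by a biased random set, as in Tuza's inequality for set pairs \cite{Tuza}. We make this count inside the union $C$.

\begin{lemma}[Covered keys]\label{lem:recover}
We have
\[
 H(A_{\le r}\mid C_{\le r},\alpha_r)\le\sum_{j\le r}p_j\,g(m_j).
\]
\end{lemma}

\begin{proof}
Choose $\tau_1,\ldots,\tau_r\in(0,1)$, and fix the values of $\alpha_r$ and $C_{\le r}$. For $S\in\G_r$, let $K(S)$ be the set of keys in $[r]$ when $A_{\le r}=S$. If $S\subseteq W\subseteq[r]\setminus K(S)$, then $S$ is the largest member of $\G_r$ contained in $W$, by Lemma~\ref{lem:keys}(ii). Each set $W$ therefore has this relation to at most one $S$. Choose $W\subseteq C_{\le r}$ at random, omitting each $j$ independently with probability $\tau_j$. This gives
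\[
 \sum_{\substack{S\in\G_r\\ S\subseteq C_{\le r}}}\ \prod_{j\in S}(1-\tau_j)\prod_{j\in K(S)\cap C}\tau_j\le1.
\]

Put $b_j=\PP(K_j=1)$. A key lies in $C$ exactly when it lies in $B$, so $j$ is a key lying in $C$ with probability $b_jp_j$. Gibbs' inequality, averaged over the conditioning, now yields
\[
 H(A_{\le r}\mid C_{\le r},\alpha_r)
 \le\sum_{j\le r}p_j\Bigl(\log\frac1{1-\tau_j}+b_j\log\frac1{\tau_j}\Bigr).
\]
The infimum of the right side is $\sum_jp_jg(b_j)$. Finally, $b_j=\E\min\{\tilde x_j,1-\tilde x_j\}$, where $\tilde x_j=\PP(j\notin A\mid A_{<j},\alpha_j)$. Since $\alpha_j$ determines $\alpha_r$, Jensen's inequality gives $b_j\le m_j$.
\end{proof}

\section{Deleting a point}\label{sec:deletion}

From now on we use the constants
\[
 p=0.395,\qquad q=0.605,\qquad c=0.475,\qquad d=0.525,
\]
and assume that $q_j\ge q$ for every $j$. Call $u_j=e_j/q_j$ the \emph{rate} of the point $j$. When $j$ is deleted and $K_j$ is revealed, the entropy of the union falls by
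\[
 G_j=H(C_{\le j}\mid\alpha_j)-H(C_{<j}\mid\alpha_{j-1}).
\]
We shall bound this quantity from below without any assumption on what $C_{<j}$ says about the two samples.

\subsection{An inequality for three masses}

\begin{lemma}\label{lem:three}
Let $1/2<X_0<1$, and put $\vartheta=\log(1/X_0)$ and $\gamma=(2X_0-1)/X_0^2$. For all $k,l,l'\ge0$,
\[
 \psi(l,k+l')-\psi(k,l)\ge\vartheta\,\psi(l,l')+k\log\gamma.
\]
\end{lemma}

\begin{proof}
Both $\vartheta$ and $\gamma$ lie in $(0,1)$. By continuity we may take the masses positive. Put
\[
 X=\frac{k+l'}{k+l+l'},\qquad Y=\frac{1-X}{1-\gamma X}.
\]
We have $\psi(l,k+l')=-l\log(1-X)-(k+l')\log X$. Bounding $\psi(k,l)$ by \eqref{eq:psi} with $\tau=\gamma X$ gives
\[
 \psi(l,k+l')-\psi(k,l)\ge k\log\gamma+l\log\frac1Y+l'\log\frac1X.
\]
By \eqref{eq:psi} again, it is enough to show that $X^{1/\vartheta}+Y^{1/\vartheta}\le1$.

Since $(1-\gamma X)(1-\gamma Y)=1-\gamma$, we may write $\gamma X=1-\eu^{-t}$ and $\gamma Y=1-\eu^{t-L}$, where $L=-\ln(1-\gamma)$ and $0\le t\le L$. By symmetry, let $t\le L/2$. The derivative of $X^{1/\vartheta}+Y^{1/\vartheta}$ with respect to $t$ has the sign of
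\[
 \Bigl(\frac1\vartheta-1\Bigr)\ln\frac{1-\eu^{-t}}{1-\eu^{t-L}}+L-2t.
\]
This function vanishes at $L/2$. It is concave on $(0,L/2]$, because the second derivative of $\ln(1-\eu^{-t})$ is $-1/(4\sinh^2(t/2))$, which increases with $t$. It can therefore change sign only from negative to positive, and the sum is greatest at $t=0$ or $t=L/2$. At these points $(X,Y)$ is $(0,1)$ and $(X_0,X_0)$, respectively, and the sum equals one.
\end{proof}

For $s,t\ge0$, put
\[
 \Lambda(s,t)=2s+t-\psi(s,s+t).
\]
This function is nonnegative and homogeneous of degree one. For $s,t>0$, the choice $X_0=(2s+t)/(2s+2t)$ gives
\begin{equation}\label{eq:Lambda}
 \vartheta t+s\log\gamma=\Lambda(s,t).
\end{equation}

\subsection{The entropy removed by a deletion}

For $b,z,u,\varrho\ge0$ with $2b+z\le1$, define
\[
 R_\varrho(b,z,u)=h(b)+\Lambda(b,zu)
 +\max\bigl\{bu-\omega_\varrho(1-b-z),\ -\omega_\varrho(1-2b-z)\bigr\},
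\]
where $\omega_\varrho(v)=\psi\bigl(\varrho b,\varrho(1-b)+v\bigr)-\varrho h(b)$. By superadditivity, $\omega_\varrho(v)$ is nondecreasing in $\varrho$. Hence $R_\varrho$ is nonincreasing in $\varrho$.

\begin{lemma}[One deletion]\label{lem:deletion}
Given $\alpha_j$, let $b$ be the probability that $K_j=1$, and let $z$ be the probability that $A_{<j}$ excludes $j$. Then
\[
 G_j\ge q_j\,\E R_{p_j/q_j}(b,z,u_j).
\]
\end{lemma}

\begin{proof}
Condition throughout on a value of $\alpha_j$. This leaves $B$ uniform on $\F$ and independent of $A$. Write $T=C_{<j}$ and $K=K_j$. The contribution to $G_j$ is
\[
 G=H(T,C_j)-H(T\mid K)=h(b)+H(C_j\mid T,K)-H(K\mid T,C_j).
\]

\emph{The masses.} For each value of $T$, let $k$ and $k'$ be the probabilities that $T$ takes this value and $K=1$, with $j\notin B$ and $j\in B$, respectively. Define $l$ and $l'$ in the same way for the event that $A_{<j}$ excludes $j$. Let $w$ be the probability that $T$ takes this value, $K=0$, and $j\in C$. Summing over the values of $T$, we have
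\begin{equation}\label{eq:cells}
 G=h(b)+\sum\bigl(\psi(l,w)-\psi(k,l)\bigr)+\sum\bigl(\psi(k,k')-\psi(k',w)\bigr),
\end{equation}
and
\[
 \sum k=q_jb,\qquad\sum k'=p_jb,\qquad\sum w=1-b-q_jz.
\]
The two extensions of a free set $A_{<j}$ are equally likely and give the same $T$. Thus the mass with $K=1$ is matched by an equal mass with $j\in A$, and $w\ge k+l'$.

Since $T$ is a function of $(A_{<j},B_{<j})$, the entropy of $B_j$ given $T$ and any event depending on $A$ is at least $e_j$. Hence
\begin{equation}\label{eq:noise}
 \sum\psi(l,l')\ge ze_j,\qquad\sum\psi(k,k')\ge be_j.
\end{equation}

\emph{The first sum.} By $w\ge k+l'$, Lemma~\ref{lem:three}, and \eqref{eq:noise}, the first sum in \eqref{eq:cells} is at least $\vartheta ze_j+q_jb\log\gamma$ for every $X_0$. By \eqref{eq:Lambda}, taking a limit in $X_0$ if $b$ or $ze_j$ vanishes, it is at least $q_j\Lambda(b,zu_j)$.

\emph{The second sum.} Superadditivity and \eqref{eq:noise} bound the second sum below by
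\[
 be_j-\psi(p_jb,\,1-b-q_jz).
\]
Alternatively, \eqref{eq:subadd} gives $\psi(k',w)\le\psi(k,k')+\psi(k',w-k)$, and superadditivity gives the lower bound
\[
 -\psi(p_jb,\,1-b-q_jb-q_jz).
\]
The two values of $\psi$ are $p_jh(b)+q_j\omega_{p_j/q_j}(v)$, with $v=1-b-z$ and $v=1-2b-z$, respectively. Substitute in \eqref{eq:cells} and average over $\alpha_j$.
\end{proof}

The following numerical statement is proved in subsection~\ref{app:small}.

\begin{lemma}\label{lem:small}
Let $b,z\ge0$, $2b+z\le1$, and $0\le u\le2/55$. Then
\[
 qR_{p/q}(b,z,u)\ge c\,h(b)+d(b+z)u,
\]
with strict inequality if $b>0$.
\end{lemma}

\begin{proposition}[Points of small rate]\label{prop:small}
If $u_j\le2/55$, then
\[
 G_j\ge c\,H(K_j\mid\alpha_j)+d\,e_j.
\]
The inequality is strict if $H(K_j\mid\alpha_j)>0$.
\end{proposition}

\begin{proof}
We have $p_j/q_j\le p/q$, and $R_{p/q}\ge0$ by Lemma~\ref{lem:small}. Hence $q_jR_{p_j/q_j}\ge qR_{p/q}$. Now apply Lemmas~\ref{lem:deletion} and~\ref{lem:small}, using $\E h(b)=H(K_j\mid\alpha_j)$ and $\E(b+z)=q_j$.
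\end{proof}

\section{The remaining points}\label{sec:remaining}

On the points which are not deleted we combine two lower bounds for the entropy of the union. We first show that the law of $B$ enters Gilmer's bound only through the frequencies and the rates.

For $0<y\le1$ and $0\le x\le1$, put
\[
 \rho(y)=\frac{h(y)}y,\qquad J(x,y)=\frac{h(xy)-xh(y)}y.
\]
Since $\rho'(y)=y^{-2}\log(1-y)$, the function $\rho$ is a decreasing bijection from $(0,1]$ to $[0,\infty)$. Expanding the logarithms gives
\begin{equation}\label{eq:series}
 J(x,y)\ln2=x\ln\frac1x+\sum_{i\ge2}\frac{(x-x^i)\,y^{i-1}}{i(i-1)}.
\end{equation}
Thus $J$ is nonnegative, and it is nondecreasing and convex in $y$.

\begin{lemma}\label{lem:jensen}
Let $Y$ be a random variable in $[0,1]$ with $\E Y>0$, and define $y$ by $\rho(y)=\E h(Y)/\E Y$. For every $x\in[0,1]$,
\[
 \E h(xY)\ge x\,\E h(Y)+J(x,y)\,\E Y.
\]
\end{lemma}

\begin{proof}
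We may suppose that $0<x<1$. The derivative of $\rho(xt)$ with respect to $\rho(t)$ is
\[
 \frac{\log(1-xt)}{x\log(1-t)}.
\]
This decreases with $t$: numerator and denominator vanish at zero, and the ratio $(1-t)/(1-xt)$ of their derivatives decreases. Hence $\rho(xt)$ is a convex function of $\rho(t)$. Jensen's inequality, for the law of $Y$ weighted by $Y/\E Y$, gives
\[
 \E h(xY)=x\,\E\bigl[Y\rho(xY)\bigr]\ge x\rho(xy)\,\E Y.
\]
It remains to note that $x\rho(xy)=x\rho(y)+J(x,y)$.
\end{proof}

Put
\[
 N=\frac{5q}6=\frac{121}{240},\qquad \kappa=c-\frac16=\frac{74}{240},\qquad
 f_y(x)=NJ(x,y)-\kappa h(x).
\]
Call a pair $(\varphi,\eta)$ \emph{admissible} for $y$ if
\begin{equation}\label{eq:admissible}
 f_y(x)\ge(2\varphi+\eta)\min\{x,1-x\}-\eta x\qquad(0\le x\le1).
\end{equation}
The right side is the broken line through $(0,0)$, $(1/2,\varphi)$, and $(1,-\eta)$. The second numerical statement is proved in subsection~\ref{app:large}.

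\begin{lemma}\label{lem:large}
Let $q\le y<1$ and $\rho(y)>2/55$. Some pair $(\varphi,\eta)$ admissible for $y$ satisfies
\begin{equation}\label{eq:large}
 0.08\,q\rho(y)+(2\varphi+\eta)m-q\eta-\frac p6\,g(m)>0
 \qquad\bigl(0\le m\le q\rho(y)/2\bigr).
\end{equation}
\end{lemma}

\begin{proposition}[Points of large rate]\label{prop:large}
If $r\ge1$ and $u_j>2/55$ for every $j\le r$, then
\[
 H(C_{\le r}\mid\alpha_r)>c\,H(A_{\le r}\mid\alpha_r)+d\sum_{j\le r}e_j.
\]
\end{proposition}

\begin{proof}
Use the notation \eqref{eq:xm}. Then $\E x_j=q_j$ and $H(A_{\le r}\mid\alpha_r)=\sum_{j\le r}\E h(x_j)$. Define $y_j$ by $\rho(y_j)=u_j$. Since $e_j\le h(q_j)$, we have $y_j\ge q_j\ge q$.

\emph{The chain-rule bound.} Let $Y_j=\PP(j\notin B\mid B_{<j})$. It is independent of $x_j$, with $\E Y_j=q_j$ and $\E h(Y_j)=e_j$. Conditioning on both prefixes, as in \cite{Gilmer}, and applying Lemma~\ref{lem:jensen}, we obtain
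\begin{equation}\label{eq:first}
 H(C_{\le r}\mid\alpha_r)\ge\sum_{j\le r}\E h(x_jY_j)
 \ge\sum_{j\le r}\bigl(q_je_j+q_j\E J(x_j,y_j)\bigr).
\end{equation}

\emph{The bound from the keys.} Given $A_{\le r}$ and $\alpha_r$, knowing $C_{\le r}$ amounts to knowing $B$ on $[r]\setminus A$. As in the proof of Shearer's inequality, the chain rule shows that this restriction has entropy at least $\sum_{j\in[r]\setminus A}e_j$. Together with Lemma~\ref{lem:recover}, this gives
\begin{equation}\label{eq:second}
\begin{aligned}
 H(C_{\le r}\mid\alpha_r)
 &=H(C_{\le r}\mid A_{\le r},\alpha_r)+H(A_{\le r}\mid\alpha_r)-H(A_{\le r}\mid C_{\le r},\alpha_r)\\
 &\ge\sum_{j\le r}\bigl(q_je_j+\E h(x_j)-p_jg(m_j)\bigr).
\end{aligned}
\end{equation}

\emph{The average.} Give \eqref{eq:first} weight $5/6$ and \eqref{eq:second} weight $1/6$. Since $q_j\ge q$, $q-d=0.08$, and $J\ge0$, the difference between the two sides of the proposition is at least $\sum_{j\le r}Z_j$, where
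\[
 Z_j=0.08\,e_j+\E f_{y_j}(x_j)-\frac p6\,g(m_j).
\]
Fix $j$, and take the pair $(\varphi,\eta)$ supplied by Lemma~\ref{lem:large} for $y_j$. By \eqref{eq:admissible},
\[
 \E f_{y_j}(x_j)\ge(2\varphi+\eta)m_j-\eta q_j.
\]
Put $m=(q/q_j)m_j$. Concavity gives $(q/q_j)g(m_j)\le g(m)$, so $(q/q_j)Z_j$ is at least the left side of \eqref{eq:large}. Moreover, $2m_j\le\E h(x_j)\le e_j$, whence $m\le q\rho(y_j)/2$. Every $Z_j$ is therefore positive.
\end{proof}

\section{Proof of the frequency bound}\label{sec:proof}

All that remains is to order the points so that those of small rate come last.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that every frequency is at most $p=0.395$. Since $\F$ has a nonempty member, it then has at least two members, and $H(A)>0$.

Start with the whole ground set $V$. As long as some $v\in V$ satisfies
\[
 H\bigl(A_v\mid A\cap(V\setminus\{v\})\bigr)\le\tfrac2{55}\,\PP(v\notin A),
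\]
remove such a point from $V$. Label the removed points $n,n-1,\ldots,r+1$ in order of removal, and label the others $1,\ldots,r$ arbitrarily. Then $u_j\le2/55$ for $j>r$. For $j\le r$ we have $u_j>2/55$, because conditioning on fewer points cannot decrease entropy.

By Propositions~\ref{prop:small} and~\ref{prop:large} and Lemma~\ref{lem:keys}(i),
\[
\begin{aligned}
 H(C)&=H(C_{\le r}\mid\alpha_r)+\sum_{j>r}G_j\\
 &>c\Bigl(H(A_{\le r}\mid\alpha_r)+\sum_{j>r}H(K_j\mid\alpha_j)\Bigr)+d\sum_{j=1}^ne_j
 =(c+d)H(A)=\log|\F|.
\end{aligned}
\]
For $r\ge1$, strictness comes from Proposition~\ref{prop:large}. For $r=0$ it comes from Proposition~\ref{prop:small}, since then $\sum_jH(K_j\mid\alpha_j)=H(A)>0$. But $C$ takes its values in $\F$, so $H(C)\le\log|\F|$. This contradiction establishes the theorem.
\end{proof}

\begin{remark}
Apart from the last line of the proof, closure under unions is used only in Lemma~\ref{lem:keys}(ii). There it is applied to particular pairs of members, which may form a negligible proportion of all pairs. This is why the example of Chase and Lovett is no obstruction.
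\end{remark}

\appendix
\section{Calculations for the two kinds of points}\label{app}

We prove Lemmas~\ref{lem:small} and~\ref{lem:large}. Convexity reduces each to finitely many evaluations of explicit logarithmic expressions. Decimal bounds are rounded in the direction that weakens them.

\subsection{Small rates}\label{app:small}

Let
\[
 Z=qR_{p/q}(b,z,u)-c\,h(b)-d(b+z)u.
\]
If $b=0$, then $Z=(q-d)zu\ge0$. We show that $Z>0$ for $b>0$, using $du<0.0191$ throughout.

\emph{Case $b\ge1/8$.} Take the second term of the maximum defining $R$, and discard $\Lambda$. This gives
\[
 Z\ge d\,h(b)-\psi\bigl(pb,\,1-(1+q)b-qz\bigr)-0.02(b+z).
\]
Apply \eqref{eq:psi} with $\tau\ge1/11$. The resulting coefficient of $z$ is at least $q\log(11/10)-0.02>0$. Hence $Z\ge d\,h(b)-\ell(b)$ whenever
\[
 \ell(b)\ge pb\log\frac1\tau+\bigl(1-(1+q)b\bigr)\log\frac1{1-\tau}+0.02\,b.
\]
We use three linear functions $\ell$. Since $h$ is concave, comparison at the endpoints suffices.
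\begin{center}
\begin{tabular}{ccccc}
\toprule
Range of $b$ & $\tau$ & $\ell(b)$ & $\ell$ at the ends, at most & $d\,h$ at the ends, at least\\
\midrule
$[0.125,\,0.2]$ & $1/11$ & $0.1376+1.166\,b$ & $0.2834,\ 0.3708$ & $0.2853,\ 0.3790$\\
$[0.2,\,0.3]$ & $1/7$ & $0.2224+0.772\,b$ & $0.3768,\ 0.4540$ & $0.3790,\ 0.4626$\\
$[0.3,\,0.5]$ & $1/4$ & $0.4151+0.144\,b$ & $0.4583,\ 0.4871$ & $0.4626,\ 0.5250$\\
\bottomrule
\end{tabular}
\end{center}

\emph{Case $0<b<1/8$.} Take the first term of the maximum, and put $z'=z/(1-b)$. Integrating $\partial\psi(s,t)/\partial t=\log(1+s/t)\le(s/t)\log\eu$ gives
\[
 q\,\omega_{p/q}(1-b-z)\le pb\log\frac{1-qz'}p.
\]
Since $q-c=0.13$ and $q>d$, it follows that
\begin{equation}\label{eq:Zsmall}
 Z\ge0.13\,h(b)-pb\log\frac{1-qz'}p+q\Lambda(b,zu)-dzu.
\end{equation}
If $z\le5b/4$, we use $h(b)/b\ge8h(1/8)$ and $p\log(1/p)<0.53$ to obtain
\[
 Z/b\ge0.565-0.53-0.024>0.
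\]

Otherwise put $\beta=b/z$, so that $0<\beta<0.8$. We have
\[
 h(b)\ge b\log\frac{\eu(1-b)}b=b\log\frac{\eu}{\beta z'}.
\]
The concave function $p\log((1-qz')/p)+0.13\log z'$ is greatest at $z'=0.13/(0.525q)$, where its value is less than $0.2$. Thus \eqref{eq:Zsmall} gives
\begin{equation}\label{eq:Zbeta}
 Z\ge b\Bigl(0.13\log\frac\eu\beta-0.2\Bigr)+q\Lambda(b,zu)-dzu.
\end{equation}
The concave function $\beta\bigl(0.13\log(\eu/\beta)-0.2\bigr)$ exceeds $0.0193$ at both $0.03$ and $0.8$. Hence $Z/z>0$ when $\beta\ge0.03$.

Suppose finally that $\beta<0.03$, and put $t=u/\beta$. Inequality \eqref{eq:Zbeta} becomes
\[
 Z/b\ge0.13\log\frac\eu\beta-0.2-q\bigl(g(1+t)-2\bigr)+0.08\,t.
\]
For $t\le1$, the right side exceeds $0.64-q(g(2)-2)>0$. For $t\ge1$, the bound $1/\beta\ge55t/2$ gives $Z/b\ge0.609-Q(t)$, where
\[
 Q(t)=q\bigl(g(1+t)-2\bigr)-0.08\,t-0.13\log t.
\]
The function
\[
 tQ'(t)=q\log\eu\int_1^2\frac{t\,ds}{t+s}-0.08\,t-0.13\log\eu
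\]
is concave, positive at $1$ and $6.5$, and negative at $7$. So the maximum of $Q$ on $[1,\infty)$ is attained in $[6.5,7]$. On this interval,
\[
 Q'\le q\log\frac{17}{15}-0.08-\frac{0.13\log\eu}7<0.003,
\]
and $Q(6.5)<0.6063$. Therefore $Q<0.608$ on $[1,\infty)$, and Lemma~\ref{lem:small} follows.

\subsection{Large rates}\label{app:large}

Write $y=1-\delta$, so that $0<\delta\le0.395$, and put $a=N-\kappa=47/240$. An admissible pair stays admissible if $\varphi$ is decreased or $\eta$ is increased. By \eqref{eq:series}, it also stays admissible if $\delta$ is decreased.

\emph{Constructing admissible pairs.} We have
\[
 f_y''(x)\ln2=\frac{\kappa}{x(1-x)}-\frac{N}{x(1-xy)}.
\]
Thus $f_y$ is concave on $[0,x_*]$ and convex on $[x_*,1]$, where $x_*=a/(a+\kappa\delta)>1/2$. Its tangent at $\xi\in[x_*,1)$ is
\[
 T_\xi(x)=f_y(x)+\frac Ny\,D(xy\,\|\,\xi y)-\kappa D(x\,\|\,\xi),
 \qquad
 D(s\,\|\,t)=s\log\frac st+(1-s)\log\frac{1-s}{1-t}.
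\]
If $T_\xi(1/2)\ge f_y(1/2)$, then the pair $\bigl(f_y(1/2),-T_\xi(1)\bigr)$ is admissible. Indeed, on $[x_*,1]$ the broken line lies below $T_\xi$, and hence below $f_y$. On each of $[0,1/2]$ and $[1/2,x_*]$ it lies below the concave function $f_y$ at both endpoints.

\emph{Case $\delta\le0.01$.} Put $M=q\rho(y)/2$, so that $M>0.011$. In each row of the following table, $M_0$ is a lower bound for $M$. The last column is evaluated at the right end of the range of $\delta$. At that end one also has $\varphi\le f_y(1/2)$ and $\eta\ge\kappa\log(1/\xi)\ge-T_\xi(1)$. The pair is therefore admissible throughout the range.
\begin{center}
\begin{tabular}{cccccc}
\toprule
Range of $\delta$ & $M_0$ & $\xi$ & $\varphi$ & $\eta$ & $T_\xi(1/2)-f_y(1/2)$\\
\midrule
$(0,\,0.0045]$ & $0.0110$ & $0.9996$ & $0.1875$ & $0.00018$ & $>0.01$\\
$[0.0045,\,0.006]$ & $0.0126$ & $0.9993$ & $0.1854$ & $0.00032$ & $>0.02$\\
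$[0.006,\,0.01]$ & $0.0161$ & $0.9984$ & $0.1803$ & $0.00072$ & $>0.02$\\
\bottomrule
\end{tabular}
\end{center}
For $m\le M$, the left side of \eqref{eq:large} is at least
\[
 0.16\max\{m,M_0\}+(2\varphi+\eta)m-q\eta-\frac p6\,g(m).
\]
This convex function is least at $m=M_0$. To see this, note that $(p/6)g'(M_0)$ lies between $0.39$ and $0.43$, while $2\varphi+\eta$ lies between $0.36$ and $0.38$. The three minimum values exceed $1.5\cdot10^{-5}$, $5\cdot10^{-5}$, and $9\cdot10^{-5}$, respectively.

\emph{Case $\delta\ge0.01$.} Take $\xi=x_*$. The condition $T_\xi(1/2)\ge f_y(1/2)$ then follows from concavity, and the admissible pair is
\[
 \varphi(\delta)=NJ(\tfrac12,1-\delta)-\kappa,\qquad
 \eta(\delta)=\frac{N\delta}{1-\delta}\log\frac N{a+\kappa\delta}-a\log\Bigl(1+\frac{\kappa\delta}a\Bigr).
\]
The first function is convex by \eqref{eq:series}. The second is concave, since
\[
 \eta(\delta)\ln2=\int_0^{\kappa/a}\Bigl(\frac N{1+s}-a\Bigr)\frac{\delta}{1+\delta s}\,ds
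\]
and the first factor of the integrand is nonnegative. We may therefore replace both functions by tangent lines. Their derivatives are
\[
 \varphi'(\delta)=-\frac N{2(1-\delta)^2}\log\frac{(1+\delta)^2}{4\delta},\qquad
 \eta'(\delta)=\frac N{(1-\delta)^2}\log\frac N{a+\kappa\delta}-\frac{\kappa\log\eu}{1-\delta}.
\]

We also bound $\rho(1-\delta)$ below by a linear function $U$. Its derivative in $\delta$ is $(1-\delta)^{-2}\log(1/\delta)$. Its second derivative has the sign of $2\delta\ln(1/\delta)-1+\delta$, which increases on $(0,0.395]$ and is negative at $0.28$. For $\delta\le0.28$ we may thus use chords. On $[0.28,0.395]$ the first derivative is greatest at an endpoint, and so is less than $3.67$. There we use $\rho(1-\delta)\ge\rho(q)-3.67(0.395-\delta)$.

Let $\Phi$ and $E$ be the linear bounds for $\varphi$ and $\eta$. With the pair $(\Phi,E)$, minimizing over all $m\ge0$ shows that the left side of \eqref{eq:large} is at least
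\[
 W=0.0484\,U-qE+\frac p6\log\bigl(1-2^{-6(2\Phi+E)/p}\bigr).
\]
This is a concave function of $\delta$ on any interval where $U,\Phi,E$ are linear. The table specifies these functions by their endpoint values on three intervals.
\begin{center}
\begin{tabular}{cccccc}
\toprule
Tangents taken at & Endpoint $\delta$ & $U$ & $\Phi$ & $E$ & $W$ exceeds\\
\midrule
$0.03$ & $0.01$ & $0.0816$ & $0.1774$ & $0.0025$ & $0.00019$\\
       & $0.1$ & $0.5210$ & $0.1015$ & $0.0238$ & $0.0016$\\
\midrule
$0.2$  & $0.1$ & $0.5210$ & $0.1094$ & $0.0241$ & $0.0029$\\
       & $0.28$ & $1.1880$ & $0.0493$ & $0.0615$ & $0.0008$\\
\midrule
$0.37$ & $0.28$ & $1.1770$ & $0.0501$ & $0.0615$ & $0.0006$\\
       & $0.395$ & $1.5990$ & $0.0251$ & $0.0829$ & $0.0003$\\
\bottomrule
\end{tabular}
\end{center}
All six values are positive, so $W>0$ on each interval. This completes the verification of Lemma~\ref{lem:large}.

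\end{document}
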